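\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bGam}{\bm\Gamma}
\newcommand{\bDel}{\bm\Delta}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tG}{\tilde{\mathbf{G}}}
\newcommand{\tJ}{\tilde{\mathbf{J}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Parallel Broadcast Channels with Common and Private Messages and Any Number of Receivers}
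\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $K$-receiver broadcast channel made of independent degraded subchannels, each of which may rank the receivers in a different order. The transmitter has a common message for all receivers and a private message for each receiver. El Gamal solved the two-receiver case in 1980. We determine the entire capacity region for every $K$, both for discrete memoryless and for Gaussian subchannels. In the Gaussian case, the boundary is given by a greedy power allocation. We also relate this result to the $K$-user Gaussian multiple-input multiple-output (MIMO) broadcast channel with common and private messages. For arbitrary channel matrices, we find the optimal trade-off between the common rate and the private sum rate.
\end{abstract}

\section{Introduction}
We consider a broadcast channel with $K$ receivers that consists of $m$ independent subchannels. Each subchannel is degraded, but the order of the receivers may change from one subchannel to the next. The transmitter has a common message for all receivers and a private message for each of them. We refer to this model as the parallel broadcast channel with common and private messages. Its Gaussian version describes multicast and unicast traffic sharing a frequency-selective downlink.

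Several special cases of this model have been solved. The first is the case where all subchannels have the same order, so that the whole channel is degraded~\cite{Bergmans73,Bergmans74,Gallager}. The second is the case without a common message, which is treated in~\cite{Poltyrev} for two receivers and in~\cite{Tse,LiGoldsmith} for $K$ Gaussian receivers. The third is the case of two receivers, whose capacity region with a common message was found by El Gamal~\cite{ElGamal}; see also~\cite{GoldsmithEffros,JindalGoldsmith}. Later work on products of broadcast channels allows more general components, but still has two receivers~\cite{GGNY}. With three receivers, plain superposition coding is no longer optimal, as Nair and El Gamal showed~\cite{NairElGamal}. They solved the three-receiver multilevel channel with two degraded messages, and its Gaussian MIMO version is solved in~\cite{ChongLiang}. Nested messages over noiseless subchannels are studied in~\cite{Bidokhti}. To the best of our knowledge, El Gamal's theorem has not been extended to any $K\geq 3$, even for Gaussian subchannels.

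Here, we find the capacity region for all $K$ and $m$. The achievable scheme uses a separate superposition code on each subchannel for each value of the common message, together with the indirect decoding of~\cite{NairElGamal}. The converse starts from the way Ekrem and Ulukus~\cite{EkremUlukus} use channel enhancement~\cite{WSS}. They enhance the receivers for the individual messages only, and keep the original receivers for the common message. In their problem, a single enhanced receiver dominates both original receivers. In ours, unequal weights on the private rates lead to a chain of enhanced receivers, ordered by weight as in~\cite{WSS,TseYates}, and an original receiver need not be comparable with the members of this chain. Our main step is to compare each original receiver with the chain subchannel by subchannel. This bounds the private rates and all $K$ constraints on the common rate in terms of one set of auxiliary random variables.

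We also examine what these results say about the Gaussian MIMO broadcast channel with common and private messages. Its capacity region is known for two users~\cite{GengNair}, following partial results in~\cite{WSScommon}. Our theorem gives the region for $K$ users when the Gram matrices of the channels commute. For arbitrary channel matrices, we show that the argument of~\cite{EkremUlukus} extends to $K$ users and gives the private sum capacity for every common rate. We do not determine the entire region when $K\geq3$ and the Gram matrices do not commute.

\section{Channel Model and Main Results}
Subchannel $i\in\{1,\ldots,m\}$ has input $X_i$ and outputs $Y_{i1},\ldots,Y_{iK}$, and receiver $k$ observes $(Y_{1k},\ldots,Y_{mk})$. The channel is memoryless, and the subchannels act independently on their inputs. For each $i$, there is a total order $\prec_i$ on the receivers such that $Y_{ik}$ is a stochastically degraded version of $Y_{ij}$ whenever $k\prec_i j$. In this case we say that $k$ is weaker than $j$ on subchannel $i$. Once the subchannel is fixed, $k^-$ denotes the receiver immediately below $k$.

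There are $K+1$ independent uniform messages $W_0,W_1,\ldots,W_K$ with rates $R_0,R_1,\ldots,R_K$. Receiver $k$ must decode $(W_0,W_k)$ with vanishing average error probability as the block length $n$ grows. The capacity region $\mathcal{C}$ is the closure of the set of achievable rate tuples. Logarithms are natural unless stated otherwise.

For each subchannel $i$, whose receivers are $k_1\prec_i\cdots\prec_i k_K$, take auxiliary random variables such that
\begin{align}
U_{ik_1}\rightarrow U_{ik_2}\rightarrow\cdots\rightarrow U_{ik_K}\rightarrow X_i\rightarrow (Y_{i1},\ldots,Y_{iK}) \label{markov}
\end{align}
and numbers $r_{ik}$ such that
\begin{align}
0\leq r_{ik}\leq I(U_{ik};Y_{ik}|U_{ik^-}) \label{layer}
\end{align}
where $U_{ik^-}$ is constant if $k$ is the weakest receiver. We call such a choice \emph{admissible}, and define
\begin{align}
R_{0j}=\sum_{i=1}^m\Big[I(U_{ij};Y_{ij})-\sum_{k\preceq_i j}r_{ik}\Big],\qquad j=1,\ldots,K. \label{common}
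\end{align}
The chain rule and degradedness show that each bracket is non-negative. Our first result is the following.

\begin{Theo}\label{thm_dm}
For finite alphabets, $\mathcal{C}$ is the closure of the set of non-negative rate tuples satisfying
\begin{align}
R_0&\leq\min_{1\leq j\leq K}R_{0j} \label{region0}\\
R_k&\leq\sum_{i=1}^m r_{ik},\qquad k=1,\ldots,K \label{regionk}
\end{align}
for some admissible choice.
\end{Theo}

In words, the private messages are split over the subchannels and sent by superposition coding. On subchannel $i$, receiver $j$ can resolve its own layer and the layers of all weaker receivers. It obtains $I(U_{ij};Y_{ij})$ from these layers, and whatever their private rates leave unused is available to the common message. These remainders add up across the subchannels.

We next consider the parallel Gaussian broadcast channel
\begin{align}
Y_{ik}=\sqrt{g_{ik}}\,X_i+Z_{ik} \label{gaussian}
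\end{align}
where $g_{ik}\geq0$ and the $Z_{ik}$ are independent standard Gaussian random variables. The order $\prec_i$ is that of the gains, with ties broken arbitrarily. The vector of average input powers must lie in a compact convex set $\mathcal{P}\subset[0,\infty)^m$ that is closed under decreasing coordinates. This covers both total and per-subchannel power constraints. Let $C(x)=\frac12\log(1+x)$. Given $(P_1,\ldots,P_m)\in\mathcal{P}$ and layer powers $P_{ik}\geq0$ with $\sum_kP_{ik}\leq P_i$, define
\begin{align}
S_{ik}&=\sum_{j\succ_i k}P_{ij} \\
r^G_{ik}&=C\big(g_{ik}(S_{ik}+P_{ik})\big)-C(g_{ik}S_{ik}) \label{rG}\\
R^G_{0j}&=\sum_{i=1}^m\Big[C(g_{ij}P_i)-C(g_{ij}S_{ij})-\sum_{k\preceq_i j}r^G_{ik}\Big]. \label{R0G}
\end{align}

\begin{Theo}\label{thm_gauss}
The capacity region of the channel in (\ref{gaussian}) is the union, over all such power allocations, of the non-negative rate tuples satisfying
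\begin{align}
R_0\leq\min_{1\leq j\leq K}R^G_{0j},\qquad R_k\leq\sum_{i=1}^m r^G_{ik},\quad k=1,\ldots,K.
\end{align}
\end{Theo}

No convex hull is needed in Theorem~\ref{thm_gauss}. The boundary of this region can be computed by a greedy procedure, which reduces to that of Tse~\cite{Tse} when there is no common message. Let $\phi(g,z)=g/(1+gz)$.

\begin{Cor}\label{cor_greedy}
For the channel in (\ref{gaussian}) and weights $\mu_0,\ldots,\mu_K\geq0$,
\begin{align}
\max_{\mathcal{C}}\sum_{k=0}^K\mu_kR_k=\min_{\substack{a_j\geq0\\ \sum_ja_j=\mu_0}}\ \max_{(P_1,\ldots,P_m)\in\mathcal{P}}\ \sum_{i=1}^m\bigg[\sum_{j=1}^Ka_jC(g_{ij}P_i)+\frac12\int_0^{P_i}\max\{0,u_{i1}(z),\ldots,u_{iK}(z)\}\,dz\bigg] \label{greedy}
\end{align}
where
\begin{align}
u_{ik}(z)=\mu_k\,\phi(g_{ik},z)-\sum_{j=1}^Ka_j\,\phi\big(\min\{g_{ij},g_{ik}\},z\big).
\end{align}
\end{Cor}

\section{Proof of Theorem~\ref{thm_dm}}\label{sec_dm}
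Let $\mathcal{R}$ denote the region in Theorem~\ref{thm_dm}. We first note that admissible choices can be averaged.

\begin{Lem}\label{lem_average}
Given finitely many admissible choices and a probability distribution on them, there is an admissible choice in which each $r_{ik}$ and each input distribution equals the corresponding average, and each $R_{0j}$ is at least the corresponding average. In particular, $\mathcal{R}$ is convex.
\end{Lem}
\begin{IEEEproof}
On each subchannel, draw a time-sharing variable with the given distribution and append it to all the $U_{ik}$. The mutual informations in (\ref{layer}) and (\ref{common}) are then at least their averages.
\end{IEEEproof}

\subsection{Achievability}
Fix an admissible choice and a rate tuple satisfying (\ref{region0})-(\ref{regionk}). Multiply all the rates $R_k$ and $r_{ik}$ by a factor slightly less than one, so that each constraint on a positive rate is strict. Split $W_k$ into parts $W_{1k},\ldots,W_{mk}$ of rates at most $r_{1k},\ldots,r_{mk}$.

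For each pair $(w_0,i)$, independently, generate a superposition codebook according to (\ref{markov}). Its layer for receiver $j$ consists of codewords
\begin{align}
u_{ij}^n\big(w_0,(w_{ik})_{k\preceq_i j}\big),
\end{align}
each drawn conditionally on its parent in the layer of $j^-$. The input codeword is drawn conditionally on the last layer. The transmitter uses the $m$ codebooks indexed by $W_0$.

Receiver $j$ first looks for the unique $w_0$ such that, for every $i$, some codeword $u_{ij}^n(w_0,\cdot)$ is jointly typical with $Y_{ij}^n$. The true message passes this test with probability tending to one. For a wrong $w_0$, the $m$ codebooks are independent of each other and of the channel outputs. Hence, by the joint typicality lemma~\cite{ElGamalKim} and a union bound within each subchannel, a given wrong $w_0$ passes with probability at most
\begin{align}
\prod_{i=1}^m\exp\bigg(-n\Big[I(U_{ij};Y_{ij})-\sum_{k\preceq_i j}r_{ik}-\delta\Big]\bigg)=e^{-n(R_{0j}-m\delta)}
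\end{align}
where $\delta>0$ can be made arbitrarily small. Thus, $W_0$ is decoded reliably if $R_0<R_{0j}$.

Knowing $W_0$, receiver $j$ decodes the layers $k\preceq_i j$ of each subchannel successively, starting from the weakest. This succeeds because every layer of positive rate satisfies
\begin{align}
r_{ik}<I(U_{ik};Y_{ik}|U_{ik^-})\leq I(U_{ik};Y_{ij}|U_{ik^-}).
\end{align}
Receiver $j$ thereby recovers all parts of $W_j$, and $\mathcal{R}\subseteq\mathcal{C}$.

\subsection{Converse}
The set $\mathcal{R}$ is closed, convex, and closed under decreasing coordinates within the non-negative orthant. It is therefore enough to show that every achievable tuple satisfies
\begin{align}
\sum_{k=0}^K\mu_kR_k\leq\max_{(R_0',\ldots,R_K')\in\mathcal{R}}\sum_{k=0}^K\mu_kR_k' \label{goal}
\end{align}
for all non-negative weights. Fix the weights and relabel the receivers so that
\begin{align}
\mu_1\geq\mu_2\geq\cdots\geq\mu_K. \label{weights}
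\end{align}

Take a code of length $n$. Each receiver's error probability depends only on its own marginal channel, so we may assume that every subchannel is physically degraded. We may then append to each output all the weaker outputs of the same subchannel. This gives a receiver no new information, and makes each weaker output a function of each stronger one.

We call a pair (subchannel, time) a \emph{position}, and list the positions as $\ell=1,\ldots,mn$ in any fixed order. We write $X_\ell$, $Y_{\ell k}$ and $\prec_\ell$ for the input, the outputs and the order at position $\ell$. The subscripts $<\ell$ and $>\ell$ denote all earlier and all later positions. A variable without a position index denotes the whole block. Finally, $W^t=(W_0,\ldots,W_t)$.

We now construct the enhanced receivers. Let $b(\ell,t)$ be the strongest of the receivers $1,\ldots,t$ at position $\ell$, and set
\begin{align}
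\tY_{\ell t}=Y_{\ell,b(\ell,t)},\qquad t=1,\ldots,K.
\end{align}
We take $\tY_{\ell0}$ to be constant and $\tY_{\ell,K+1}=\tY_{\ell K}$. Both $Y_t$ and $\tY_{t-1}$ are functions of $\tY_t$. We will use $\tY_t$ for the private message $W_t$, and the original outputs for $W_0$. Define
\begin{align}
V_{\ell t}&=\big(W^t,\ \tY_{<\ell,t+1},\ \tY_{>\ell,t}\big),&& t=0,\ldots,K \label{defV}\\
\rho_{\ell t}&=I(V_{\ell t};\tY_{\ell t}|V_{\ell,t-1}),&& t=1,\ldots,K.
\end{align}
Taking stronger outputs from the past and weaker outputs from the future is the familiar device behind the Csisz\'ar sum identity~\cite{ElGamalKim}; here it is used at all $K$ levels at once. Note that $V_{\ell,t-1}$ is a function of $V_{\ell t}$. Since $V_{\ell K}$ contains no output at position $\ell$, we also have
\begin{align}
V_{\ell K}\rightarrow X_\ell\rightarrow(Y_{\ell1},\ldots,Y_{\ell K}). \label{markovV}
\end{align}

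We record two consequences of (\ref{markovV}). First, let $A$ and $B$ be outputs at position $\ell$, or constants, and let $V$ be a function of $V_{\ell t}$. Then
\begin{align}
I(X_\ell;B|A,V)=I(X_\ell,V_{\ell t};B|A,V)\geq I(X_\ell;B|A,V_{\ell t}). \label{monotone}
\end{align}
Second, we have
\begin{align}
I(X_\ell;\tY_{\ell s}|\tY_{\ell,s-1},V_{\ell,s-1})&=I(X_\ell;\tY_{\ell s}|V_{\ell,s-1})-I(X_\ell;\tY_{\ell,s-1}|V_{\ell,s-1})\\
&=\rho_{\ell s}+I(X_\ell;\tY_{\ell s}|V_{\ell s})-I(X_\ell;\tY_{\ell,s-1}|V_{\ell,s-1}).
\end{align}
Summing over $s$ gives, for $t=0,\ldots,K$,
\begin{align}
\sum_{s=1}^tI(X_\ell;\tY_{\ell s}|\tY_{\ell,s-1},V_{\ell,s-1})=\sum_{s=1}^t\rho_{\ell s}+I(X_\ell;\tY_{\ell t}|V_{\ell t}). \label{telescope}
\end{align}
The next lemma handles the private messages.

\begin{Lem}\label{lem_private}
For $t=1,\ldots,K$,
\begin{align}
\sum_{s=1}^tI(W_s;\tY_s|W^{s-1})\leq\sum_\ell\sum_{s=1}^t\rho_{\ell s}.
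\end{align}
\end{Lem}
\begin{IEEEproof}
We have
\begin{align}
\sum_{s=1}^tI(W_s;\tY_s|W^{s-1})
&=\sum_{s=1}^t\big[I(X;\tY_s|W^{s-1})-I(X;\tY_s|W^s)\big] \label{p1}\\
&=\sum_{s=1}^tI(X;\tY_s|\tY_{s-1},W^{s-1})-I(X;\tY_t|W^t) \label{p2}\\
&=\sum_\ell\bigg[\sum_{s=1}^tI(X_\ell;\tY_{\ell s}|\tY_{\ell,s-1},V_{\ell,s-1})-I(X_\ell;\tY_{\ell t}|W^t,\tY_{<\ell,t})\bigg] \label{p3}\\
&\leq\sum_\ell\bigg[\sum_{s=1}^tI(X_\ell;\tY_{\ell s}|\tY_{\ell,s-1},V_{\ell,s-1})-I(X_\ell;\tY_{\ell t}|V_{\ell t})\bigg] \label{p4}\\
&=\sum_\ell\sum_{s=1}^t\rho_{\ell s} \label{p5}
\end{align}
where (\ref{p1}) uses $W^K\rightarrow X\rightarrow\tY_s$, and (\ref{p2}) regroups the terms using that $\tY_{s-1}$ is a function of $\tY_s$. Equality (\ref{p3}) is the chain rule over positions, together with (\ref{defV}) and the independence of the channel across positions. Finally, (\ref{p4}) follows from (\ref{monotone}), and (\ref{p5}) from (\ref{telescope}).
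\end{IEEEproof}

We next show that the same auxiliary random variables control the common message at every original receiver. Let
\begin{align}
t(\ell,j)=\big|\{s\in\{1,\ldots,K\}:\ b(\ell,s)\preceq_\ell j\}\big|.
\end{align}
Since $b(\ell,s)$ can only get stronger as $s$ increases, we have $b(\ell,s)\preceq_\ell j$ if and only if $s\leq t(\ell,j)$.

\begin{Lem}\label{lem_common}
For $j=1,\ldots,K$,
\begin{align}
I(W_0;Y_j)\leq\sum_\ell\bigg[I(V_{\ell,t(\ell,j)};Y_{\ell j})-\sum_{s=1}^{t(\ell,j)}\rho_{\ell s}\bigg].
\end{align}
\end{Lem}
\begin{IEEEproof}
Fix $j$, and let $A_{\ell s}$ be the weaker of $Y_{\ell j}$ and $\tY_{\ell s}$, i.e.,
\begin{align}
A_{\ell s}=\begin{cases}\tY_{\ell s},&0\leq s\leq t(\ell,j)\\ Y_{\ell j},&t(\ell,j)<s\leq K.\end{cases}
\end{align}
Then $A_0$ is constant, $A_{s-1}$ is a function of $A_s$, and $A_K=Y_j$. Moreover, $A_{\ell s}$ is always a function of $\tY_{\ell s}$. Therefore,
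\begin{align}
I(X;Y_j|W_0)&=\sum_{s=1}^K\sum_\ell I(X_\ell;A_{\ell s}|A_{\ell,s-1},W_0,A_{<\ell,s},A_{>\ell,s-1}) \label{c1}\\
&\geq\sum_\ell\sum_{s=1}^KI(X_\ell;A_{\ell s}|A_{\ell,s-1},V_{\ell,s-1}) \label{c2}\\
&=\sum_\ell\bigg[\sum_{s=1}^{t(\ell,j)}\rho_{\ell s}+I(X_\ell;Y_{\ell j}|V_{\ell,t(\ell,j)})\bigg] \label{c3}
\end{align}
where (\ref{c1}) is the chain rule, first over $s$ and then over $\ell$. Inequality (\ref{c2}) follows from (\ref{monotone}), because $(W_0,A_{<\ell,s},A_{>\ell,s-1})$ is a function of $V_{\ell,s-1}$.

To see (\ref{c3}), fix $\ell$ and put $t=t(\ell,j)$. The terms with $s\leq t$ add up to (\ref{telescope}). If $t<K$, the term $s=t+1$ equals
\begin{align}
I(X_\ell;Y_{\ell j}|V_{\ell t})-I(X_\ell;\tY_{\ell t}|V_{\ell t})
\end{align}
and the remaining terms vanish. If $t=K$, then $Y_{\ell j}=\tY_{\ell K}$, and (\ref{telescope}) already has the required form.

The lemma now follows from (\ref{c3}), (\ref{markovV}) and
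\begin{align}
I(W_0;Y_j)=I(X;Y_j)-I(X;Y_j|W_0)\leq\sum_\ell I(X_\ell;Y_{\ell j})-I(X;Y_j|W_0).
\end{align}
\end{IEEEproof}

It remains to return from the enhanced channel to the original one. At each position, we give the rate $\rho_{\ell s}$ to the original receiver $b(\ell,s)$ whose output was used in $\tY_{\ell s}$. That is, we set
\begin{align}
U_{\ell k}=V_{\ell,t(\ell,k)},\qquad r_{\ell k}=\sum_{s:\,b(\ell,s)=k}\rho_{\ell s}.
\end{align}
Since $t(\ell,k)$ is non-decreasing along $\prec_\ell$, the Markov chain (\ref{markov}) holds. Also, $b(\ell,s)=k$ exactly when $t(\ell,k^-)<s\leq t(\ell,k)$, where we put $t(\ell,k^-)=0$ for the weakest receiver. The chain rule then gives
\begin{align}
r_{\ell k}=I(V_{\ell,t(\ell,k)};Y_{\ell k}|V_{\ell,t(\ell,k^-)})\leq I(U_{\ell k};Y_{\ell k}|U_{\ell k^-})
\end{align}
with equality unless $k$ is the weakest receiver. Hence (\ref{layer}) holds. Furthermore,
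\begin{align}
\sum_{k\preceq_\ell j}r_{\ell k}=\sum_{s=1}^{t(\ell,j)}\rho_{\ell s},\qquad\qquad \sum_{k=1}^tr_{\ell k}\geq\sum_{s=1}^t\rho_{\ell s} \label{reassign}
\end{align}
where the inequality holds because $b(\ell,s)\in\{1,\ldots,s\}$.

Thus, each time instant provides an admissible choice. We average these $n$ choices by Lemma~\ref{lem_average}. Let $R_0'=\min_jR_{0j}$ and $R_k'=\sum_ir_{ik}$ be the rates of the averaged choice, so that $(R_0',\ldots,R_K')\in\mathcal{R}$. Fano's inequality, Lemmas~\ref{lem_private} and~\ref{lem_common}, and (\ref{reassign}) yield
\begin{align}
R_0\leq R_0'+\epsilon_n,\qquad\qquad \sum_{k=1}^tR_k\leq\sum_{k=1}^tR_k'+\epsilon_n,\quad t=1,\ldots,K \label{majorize}
\end{align}
where $\epsilon_n\rightarrow0$. With $\mu_{K+1}=0$, we are now ready to conclude:
\begin{align}
\sum_{k=0}^K\mu_kR_k=\mu_0R_0+\sum_{t=1}^K(\mu_t-\mu_{t+1})\sum_{k=1}^tR_k\leq\sum_{k=0}^K\mu_kR_k'+(\mu_0+\mu_1)\epsilon_n
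\end{align}
where we used (\ref{weights}) and (\ref{majorize}). Letting $n\rightarrow\infty$ gives (\ref{goal}) and completes the proof of Theorem~\ref{thm_dm}.

\section{Proof of Theorem~\ref{thm_gauss} and Corollary~\ref{cor_greedy}}
For achievability, let $X_i$ be Gaussian with variance $P_i$. Write it as a sum of independent Gaussian layers, and let $U_{ij}$ be the sum of the layers $k\preceq_i j$. The layer of receiver $k$ has variance $P_{ik}$, except that the weakest layer also takes the remaining power $P_i-\sum_kP_{ik}$. Then $r_{ik}=r^G_{ik}$ is admissible and $R_{0j}=R^G_{0j}$. The coding argument of Section~\ref{sec_dm} extends to Gaussian inputs by the usual discretization~\cite{ElGamalKim}.

The converse in Section~\ref{sec_dm} uses only identities and inequalities for mutual informations, all of which are finite under a power constraint. It therefore applies to (\ref{gaussian}), with admissible choices restricted to $(E[X_1^2],\ldots,E[X_m^2])\in\mathcal{P}$. Lemma~\ref{lem_average} respects this restriction because $\mathcal{P}$ is convex. It remains to show that Gaussian choices suffice, which we do by the method of Bergmans~\cite{Bergmans74}.

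\begin{Lem}\label{lem_gauss}
For every admissible choice with $E[X_i^2]=P_i$, there are layer powers with $\sum_kP_{ik}\leq P_i$ such that $r^G_{ik}=r_{ik}$ for all $i,k$, and $R^G_{0j}\geq R_{0j}$ for all $j$.
\end{Lem}
\begin{IEEEproof}
Fix a subchannel. Starting from the strongest receiver, choose $P_{ik}$ so that (\ref{rG}) equals $r_{ik}$. If $g_{ik}=0$, then $r_{ik}=0$, and we take $P_{ik}=0$. We claim that, for every $k$,
\begin{align}
I(X_i;Y_{ik}|U_{ik})\geq C(g_{ik}S_{ik}). \label{claim}
\end{align}
This is trivial for the strongest receiver, for which $S_{ik}=0$, and for receivers with zero gain. Suppose that it holds for a receiver $k$ with $g_{ik}>0$. Adding (\ref{layer}) gives
\begin{align}
I(X_i;Y_{ik}|U_{ik^-})\geq r_{ik}+C(g_{ik}S_{ik})=C\big(g_{ik}(S_{ik}+P_{ik})\big). \label{step}
\end{align}
If $k^-$ exists, put $\theta=g_{ik^-}/g_{ik}$. We may write $Y_{ik^-}=\sqrt{\theta}\,Y_{ik}+\sqrt{1-\theta}\,Z$ with an independent standard Gaussian $Z$. The conditional entropy power inequality and (\ref{step}) give
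\begin{align}
e^{2h(Y_{ik^-}|U_{ik^-})}\geq\theta e^{2h(Y_{ik}|U_{ik^-})}+(1-\theta)2\pi e\geq2\pi e\big(1+g_{ik^-}(S_{ik}+P_{ik})\big).
\end{align}
This is (\ref{claim}) for $k^-$, since $S_{ik^-}=S_{ik}+P_{ik}$. The claim follows by induction.

Now apply (\ref{step}) to the weakest receiver with positive gain, if there is one. Its left side is at most $I(X_i;Y_{ik})\leq C(g_{ik}P_i)$, so the layer powers add up to at most $P_i$. Finally, (\ref{claim}) gives
\begin{align}
I(U_{ij};Y_{ij})=I(X_i;Y_{ij})-I(X_i;Y_{ij}|U_{ij})\leq C(g_{ij}P_i)-C(g_{ij}S_{ij})
\end{align}
and hence $R_{0j}\leq R^G_{0j}$.
\end{IEEEproof}

By Lemma~\ref{lem_gauss}, the region in Theorem~\ref{thm_gauss} equals the region of all power-constrained admissible choices, and is therefore convex. It is closed because the set of power allocations is compact. This completes the proof of Theorem~\ref{thm_gauss}.

We turn to Corollary~\ref{cor_greedy}. By Lemmas~\ref{lem_average} and~\ref{lem_gauss}, the non-negative vectors dominated by
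\begin{align}
\Big(R^G_{01},\ldots,R^G_{0K},\ \sum_ir^G_{i1},\ldots,\sum_ir^G_{iK}\Big)
\end{align}
for some power allocation form a compact convex set. We write $\mu_0\min_jR^G_{0j}$ as the minimum of $\sum_ja_jR^G_{0j}$ over the weights $a_j$ in (\ref{greedy}), and exchange the maximum and the minimum by the minimax theorem. Since $\frac{d}{dz}C(gz)=\frac12\phi(g,z)$, we have
\begin{align}
\sum_ja_jR^G_{0j}+\sum_k\mu_k\sum_ir^G_{ik}=\sum_i\bigg[\sum_ja_jC(g_{ij}P_i)+\frac12\sum_k\int_{S_{ik}}^{S_{ik}+P_{ik}}u_{ik}(z)\,dz\bigg]. \label{integral}
\end{align}
The intervals of integration are disjoint subsets of $[0,P_i]$, up to endpoints. Thus (\ref{integral}) is at most the sum in (\ref{greedy}).

To show that this bound is attained, fix a subchannel and drop the index $i$. Put $\nu_k=\mu_k-\sum_{j\succeq k}a_j$. For $k'\prec k$,
\begin{align}
u_k(z)&=\nu_k\phi(g_k,z)-\sum_{j\prec k}a_j\phi(g_j,z) \label{u1}\\
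u_k(z)-u_{k'}(z)&=\nu_k\phi(g_k,z)-\nu_{k'}\phi(g_{k'},z)-\sum_{k'\preceq j\prec k}a_j\phi(g_j,z). \label{u2}
\end{align}
For $g'\leq g$ and $g>0$, the ratio $\phi(g',z)/\phi(g,z)$ is non-decreasing in $z$. By (\ref{u1}), the set on which $u_k>0$ is therefore empty or an interval starting at zero, and it is non-empty only if $\nu_k>0$ and $g_k>0$. By (\ref{u2}), if $u_{k'}$ is positive somewhere, then $(u_k-u_{k'})/\phi(g_k,\cdot)$ is non-increasing.

Assign each power level $z\in[0,P_i]$ with $\max_ku_k(z)>0$ to the strongest receiver attaining this maximum. The assigned receiver can only get weaker as $z$ increases. The assigned sets are thus consecutive intervals starting at zero, with the strongest receiver first. Their lengths are layer powers that attain the bound, which proves Corollary~\ref{cor_greedy}.

\section{Connections to the Gaussian MIMO Broadcast Channel with Common and Private Messages}
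The $K$-user Gaussian MIMO broadcast channel is defined by
\begin{align}
\bY_k=\bH_k\bX+\bZ_k,\qquad k=1,\ldots,K \label{mimo}
\end{align}
where the $\bZ_k$ are standard Gaussian vectors. It depends on $\bH_k$ only through the Gram matrix $\bG_k=\bH_k^\top\bH_k$. If these matrices commute, a rotation of the input turns (\ref{mimo}) into (\ref{gaussian}). In that case, Theorem~\ref{thm_gauss} gives the entire capacity region under a total power constraint.

For two users, the following scheme of~\cite{JindalGoldsmith} is optimal~\cite{GengNair}. The common message is sent with a Gaussian codebook and decoded by treating the private signals as noise. The private messages are sent by dirty-paper coding (DPC). On a parallel channel with independent inputs, this scheme replaces (\ref{R0G}) with
\begin{align}
\sum_{i=1}^m\Big[C(g_{ij}P_i)-C\Big(g_{ij}\sum_kP_{ik}\Big)\Big]. \label{naive}
\end{align}
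The difference between (\ref{R0G}) and (\ref{naive}) is
\begin{align}
\sum_{i=1}^m\sum_{k\prec_i j}\Big[C\big(g_{ij}(S_{ik}+P_{ik})\big)-C(g_{ij}S_{ik})-r^G_{ik}\Big]\geq0. \label{gain}
\end{align}
This is what receiver $j$ learns about $W_0$ from the layers of weaker receivers.

For $K\geq3$, this term cannot be dropped. The effect was discovered in~\cite{NairElGamal}, and the following example shows it with rates in bits. Let $m=2$, $K=3$ and $P_1,P_2\leq3$. Let the gains of the three receivers be $(1,5,0)$ on the first subchannel and $(1,0,1)$ on the second. Taking $P_1=P_2=P_{11}=3$ in Theorem~\ref{thm_gauss} shows that $(R_0,R_1,R_2,R_3)=(1,1,0,0)$ is achievable. Under (\ref{naive}), the third receiver can support $R_0=1$ only if all the power on the second subchannel goes to the common message, and the common codeword then has no room for any part of $W_1$. The rate $R_1=1$ requires all the power on the first subchannel, which leaves the second receiver with no common rate.

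The gain in (\ref{gain}) vanishes when each subchannel carries private data only for its strongest receiver. This is optimal when $\mu_1=\cdots=\mu_K$, and in that case the single enhanced receiver $\tY_K$ is enough for the converse. We now show that the same holds for arbitrary channel matrices. The two-user case is due to Weingarten, Steinberg and Shamai~\cite{WSScommon}, and our proof follows that of~\cite{EkremUlukus}.

We impose the covariance constraint $\frac1n\sum_\tau E[\bX_\tau\bX_\tau^\top]\preceq\bS$ with $\bS\succ\bzero$. For $\bG,\bC\succeq\bzero$, let
\begin{align}
\psi(\bG,\bC)=\frac12\log|\bI+\bC\bG|,\qquad\qquad \bJ(\bG,\bC)=\bG(\bI+\bC\bG)^{-1}.
\end{align}
Take $\bB_1,\ldots,\bB_K\succeq\bzero$ whose partial sums $\bC_k=\bB_1+\cdots+\bB_k$ satisfy $\bC_K\preceq\bS$, and put $\bC_0=\bzero$. The scheme above achieves~\cite{JindalGoldsmith,WSS} a common rate $R_0$ and a private sum rate $R_\Sigma=R_1+\cdots+R_K$ whenever
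\begin{align}
R_0&\leq\min_j\big[\psi(\bG_j,\bS)-\psi(\bG_j,\bC_K)\big] \label{dpc0}\\
R_\Sigma&\leq\sum_{k=1}^K\big[\psi(\bG_k,\bC_k)-\psi(\bG_k,\bC_{k-1})\big]. \label{dpcsum}
\end{align}

\begin{Theo}\label{thm_mimo}
For the channel in (\ref{mimo}) with any $K$ and any channel matrices, the set of achievable pairs $(R_0,R_\Sigma)$ is the convex hull of the non-negative pairs satisfying (\ref{dpc0})-(\ref{dpcsum}). In particular, this convex hull does not depend on the encoding order.
\end{Theo}

We use two elementary facts about $\bJ$. First, direct computation with $\bJ=\bJ(\bG,\bC)$ gives
\begin{align}
\bJ(\bG,\bC+\bB)=\bJ(\bI+\bB\bJ)^{-1},\qquad \psi(\bG,\bC+\bB)-\psi(\bG,\bC)=\frac12\log|\bI+\bB\bJ|. \label{semigroup}
\end{align}
Second, for every vector $x$,
\begin{align}
x^\top\bJ x&=\min_y\big[(x-\bC^{1/2}y)^\top\bG(x-\bC^{1/2}y)+\|y\|^2\big]\\
x^\top\bG x&=\max_y\big[(x+\bC^{1/2}y)^\top\bJ(x+\bC^{1/2}y)-\|y\|^2\big]
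\end{align}
where the maximum is attained at $y=\bC^{1/2}\bG x$. Hence,
\begin{align}
\bG\preceq\bG'\quad\Longleftrightarrow\quad\bJ(\bG,\bC)\preceq\bJ(\bG',\bC). \label{order}
\end{align}

We also need an extremal inequality. For aligned channels it is due to~\cite{Compound}. We give a short proof that allows singular matrices, using the estimation argument behind the single-crossing property of~\cite{GWSV}. Let $\bY_{\bG}^n$ be the output when $\bX^n$ is sent over the channel $\bG^{1/2}\bX+\bZ$.

\begin{Lem}\label{lem_extremal}
Let $\bzero\preceq\bC\preceq\bS$, and let $\tG\succeq\bG_j$ for all $j$. Suppose that
\begin{align}
\bJ(\tG,\bC)=\sum_ja_j\bJ(\bG_j,\bC)+\bM_S \label{extremal_kkt}
\end{align}
where $a_j\geq0$, $\bM_S\succeq\bzero$ and $\bM_S(\bS-\bC)=\bzero$. Then every $(W_0,\bX^n)$ that meets the covariance constraint and is independent of the noise satisfies
\begin{align}
\frac1n\Big[I(\bX^n;\bY_{\tG}^n|W_0)-\sum_ja_jI(\bX^n;\bY_{\bG_j}^n|W_0)\Big]\leq\psi(\tG,\bC)-\sum_ja_j\psi(\bG_j,\bC).
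\end{align}
\end{Lem}
\begin{IEEEproof}
Write $\tJ=\bJ(\tG,\bC)$ and $\bJ_j=\bJ(\bG_j,\bC)$. Every $\bJ$ with $\bzero\preceq\bJ\preceq\tJ$ equals $\bJ(\bG,\bC)$ for $\bG=\bJ(\bI-\bC\bJ)^{-1}$. We use $\bJ$ as the variable, and define
\begin{align}
F(\bJ)=\frac2nI(\bX^n;\bY_{\bG}^n|W_0)-2\psi(\bG,\bC),\qquad \bQ=(\bI+\bC\bG)^{-1},\qquad \bGam=\bQ\bC.
\end{align}
Let $\bE=\frac1n\sum_\tau E[\mathrm{Cov}(\bX_\tau|\bY_{\bG}^n,W_0)]$. The matrix I-MMSE relation~\cite{PalomarVerdu,Reeves} states that $\bE$ is the gradient of $\frac2nI(\bX^n;\bY_{\bG}^n|W_0)$ with respect to $\bG$. The gradient of $2\psi(\bG,\bC)$ is $\bGam$, and $d\bJ=\bQ^\top d\bG\,\bQ$. Therefore,
\begin{align}
F(\bJ)=\int_0^1\tr\big[\bJ\,\bD(t\bJ)\big]dt,\qquad\text{where}\qquad\bD(\bJ)=\bQ^{-1}(\bE-\bGam)\bQ^{-\top}. \label{pathint}
\end{align}

We show that $\bD$ is non-increasing. Let $\bJ\preceq\bJ'$, and mark the quantities at $\bJ'$ by a prime. By (\ref{order}), $\bDel=\bG'-\bG\succeq\bzero$. With $\bT=(\bI+\bGam\bDel)^{-1}$, we have
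\begin{align}
\bQ'=\bT\bQ,\qquad \bGam'=\bT\bGam,\qquad \bT=\bI-\bGam'\bDel,\qquad \bGam'=\bT\bGam\bT^\top+\bGam'\bDel\bGam'.
\end{align}
Observing $\bY_{\bG'}^n$ is equivalent to observing $\bY_{\bG}^n$ together with $\bY''_\tau=\bDel^{1/2}\bX_\tau+\bZ''_\tau$, where the noise is independent. Let $\hat{\bX}_\tau=E[\bX_\tau|\bY_{\bG}^n,W_0]$. The estimator $\hat{\bX}_\tau+\bGam'\bDel^{1/2}(\bY''_\tau-\bDel^{1/2}\hat{\bX}_\tau)$ has average error covariance $\bT\bE\bT^\top+\bGam'\bDel\bGam'$, which must dominate $\bE'$. Thus $\bE'-\bGam'\preceq\bT(\bE-\bGam)\bT^\top$, that is, $\bD(\bJ')\preceq\bD(\bJ)$.

Since $\bJ_j\preceq\tJ$ and $\bD(\bzero)\preceq\bS-\bC$, (\ref{extremal_kkt}) and (\ref{pathint}) now give
\begin{align}
F(\tJ)&=\int_0^1\Big(\sum_ja_j\tr\big[\bJ_j\bD(t\tJ)\big]+\tr\big[\bM_S\bD(t\tJ)\big]\Big)dt\\
&\leq\sum_ja_j\int_0^1\tr\big[\bJ_j\bD(t\bJ_j)\big]dt+\tr\big[\bM_S(\bS-\bC)\big]=\sum_ja_jF(\bJ_j)
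\end{align}
which is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_mimo}]
It suffices to bound $\mu_0R_0+R_\Sigma$ for each $\mu_0\geq0$, since the weights that put zero on $R_\Sigma$ follow in the limit. Let $\bB_1,\ldots,\bB_K$ maximize this quantity over (\ref{dpc0})-(\ref{dpcsum}), and treat the minimum in (\ref{dpc0}) as $K$ constraints on a free variable $R_0$. The semidefinite constraints are affine and strictly feasible, and $R_0$ can always be lowered, so the KKT conditions are necessary. They read
\begin{align}
\bJ(\bG_k,\bC_k)+\bM_k&=\bJ(\bG_{k+1},\bC_k)+\bM_{k+1},\qquad k=1,\ldots,K-1 \label{kkt1}\\
\bJ(\bG_K,\bC_K)+\bM_K&=\sum_ja_j\bJ(\bG_j,\bC_K)+\bM_S. \label{kkt2}
\end{align}
Here $\bM_k,\bM_S\succeq\bzero$ satisfy $\bM_k\bB_k=\bM_S(\bS-\bC_K)=\bzero$. The multipliers $a_j\geq0$ add up to $\mu_0$, and are positive only for indices that attain the minimum in (\ref{dpc0}).

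We define the enhanced receiver by $\tG=\bG_1+\bM_1$, and claim that
\begin{align}
\bJ(\tG,\bC_{k-1})=\bJ(\bG_k,\bC_{k-1})+\bM_k,\qquad k=1,\ldots,K. \label{enh}
\end{align}
For $k=1$, this is the definition of $\tG$. If it holds for $k$, then (\ref{semigroup}) and $\bM_k\bB_k=\bB_k\bM_k=\bzero$ give
\begin{align}
\bJ(\tG,\bC_k)&=\bJ(\bG_k,\bC_k)+\bM_k \label{enh2}\\
\psi(\tG,\bC_k)-\psi(\tG,\bC_{k-1})&=\psi(\bG_k,\bC_k)-\psi(\bG_k,\bC_{k-1}). \label{enh3}
\end{align}
Combining (\ref{enh2}) with (\ref{kkt1}) gives (\ref{enh}) for $k+1$, which proves the claim.

We draw three conclusions. By (\ref{enh}) and (\ref{order}), $\tG\succeq\bG_k$ for all $k$. By (\ref{enh3}), the right side of (\ref{dpcsum}) equals $\psi(\tG,\bC_K)$. By (\ref{enh2}) and (\ref{kkt2}), condition (\ref{extremal_kkt}) holds with $\bC=\bC_K$.

Every $\bY_k$ is a stochastically degraded version of $\bY_{\tG}$, so the enhanced receiver can decode all the private messages. For any achievable rates, we thus have
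\begin{align}
\mu_0R_0+R_\Sigma&\leq\frac1n\sum_ja_jI(W_0;\bY_j^n)+\frac1nI(\bX^n;\bY_{\tG}^n|W_0)+\epsilon_n \label{m1}\\
&\leq\sum_ja_j\psi(\bG_j,\bS)+\frac1n\Big[I(\bX^n;\bY_{\tG}^n|W_0)-\sum_ja_jI(\bX^n;\bY_j^n|W_0)\Big]+\epsilon_n \label{m2}\\
&\leq\sum_ja_j\big[\psi(\bG_j,\bS)-\psi(\bG_j,\bC_K)\big]+\psi(\tG,\bC_K)+\epsilon_n \label{m3}
\end{align}
where (\ref{m1}) is Fano's inequality, (\ref{m2}) uses the maximum entropy bound, and (\ref{m3}) is Lemma~\ref{lem_extremal}. By the properties of the $a_j$ and of $\tG$, the last expression exceeds the maximum over (\ref{dpc0})-(\ref{dpcsum}) only by $\epsilon_n$. Letting $n\rightarrow\infty$ completes the proof.
\end{IEEEproof}

\section{Conclusions}
We determined the capacity region of the parallel broadcast channel with common and private messages for any number of receivers, extending El Gamal's two-receiver theorem. Superposition codes indexed by the common message, with indirect decoding, achieve the whole region. For Gaussian subchannels, Gaussian inputs with a greedy power allocation are optimal. The converse enhances the receivers for the private messages only, and compares each original receiver with the enhanced ones subchannel by subchannel. For the general $K$-user Gaussian MIMO broadcast channel, we found the private sum capacity for every common rate. Its entire capacity region remains open when $K\geq3$ and the Gram matrices do not commute.

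\end{document}
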